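\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\title{Aligned Image Sets under Sparse Channel Uncertainty:\\ A $\log\log\log P$ Threshold for the Collapse of Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a broadcast channel with two transmit antennas and two single antenna users, where the transmitter knows the channel of the first user. If the channel of the second user takes finitely many generic values, interference alignment achieves $\frac32$ degrees of freedom (DoF). If it has a bounded density, the DoF collapse to $1$, as Davoodi and Jafar proved. At power $P$, a bounded density amounts to about $\frac12\log P$ bits of uncertainty per symbol. We determine how much uncertainty the collapse actually requires under memoryless fading. The answer is of order $\log\log\log P$ bits. For $\gamma<1$, every fading law with entropy at most $\gamma\log\log\log P$ allows $\frac{3-\gamma}{2}$ DoF. For large $\gamma$, there is a law with at most $(\log\log P)^\gamma$ states under which the DoF are at most $1+O(\gamma^{-1/4})$. The outer bound extends to all one hop networks: such sparse laws can replace bounded densities with an arbitrarily small effect on the generalized DoF region, for any antennas, message sets, link strengths and qualities of channel knowledge. The proof applies the aligned images argument to two digits at a time. It shows that a codebook which aligns at one channel value creates a measurable dependence between digits at nearby channel values, and that no channel value can carry much of this dependence.
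\end{abstract}

\section{Introduction}
Two conjectures shaped the study of degrees of freedom (DoF) under imperfect channel state information at the transmitter (CSIT). Lapidoth, Shamai and Wigger \cite{LSW} predicted that the DoF of the two user multiple input single output (MISO) broadcast channel (BC) fall to $1$ when the unknown channel is continuously distributed. Weingarten, Shamai and Kramer \cite{WSK} predicted the same in the limit of a large but finite number of channel states. The conjectures were resolved in opposite directions. Gou, Jafar and Wang \cite{GJW} and Maddah-Ali \cite{MA} used real interference alignment \cite{Motahari} to refute the second. With any finite number of generic states, $\frac43$ DoF are achievable, and $\frac32$ if the channel of one user is known. Davoodi and Jafar \cite{DJ} proved the first for bounded densities by introducing aligned image sets. Their method has since produced many generalized DoF (GDoF) results, such as \cite{DYJ,DJK,DJS}, all under the bounded density assumption.

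These answers are far apart. A finite state model leaves the transmitter ignorant of a constant number of bits per coefficient. A bounded density leaves it ignorant of every digit down to the noise floor, about $\frac12\log P$ bits. Neither result says how much ignorance is needed to destroy the benefit of alignment.

Known tools point toward the upper end of this range. The aligned images bound of \cite{DJ} becomes trivial when the channel law has atoms. More refined tools come from the theory of projections, since a received signal is a projection of the codeword and the aligned images argument is a relative of Kaufman's proof \cite{Kaufman} of Marstrand's theorem \cite{Marstrand}. By the sharp estimate of Ren and Wang \cite{RW}, an arbitrary $s$-dimensional set of directions guarantees a projection of dimension only $\frac{1+s}{2}$ for a planar set of dimension $1$. Thus size alone forces a collapse only at $s=1$. Much smaller sets of directions suffice for sets that are regular at all scales, as shown by Orponen \cite{Orponen} and by Fiedler and Stull \cite{FS}. An outer bound on capacity, however, has to cover every codebook.

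\subsection{Overview of Contribution}
We show that the least uncertainty that can bring the DoF close to $1$ is $\Theta(\log\log\log P)$ bits per symbol, or $(\log\log P)^{\Theta(1)}$ states.

For the outer bound we construct \emph{sparse} fading laws, in which the unknown coefficient is the sum of a fixed number of weak terms whose orders of magnitude are chosen at random from a short list. A receiver with such a coefficient sees almost as much entropy as it would at any other channel value, whatever the codebook. Hence, in every one hop network with memoryless fading, sparse laws and bounded densities give nearly the same capacity region on the scale of $\log P$.

For the inner bound we give an alignment scheme that works for every set of at most $(\log\log P)^{1-\epsilon}$ states. It needs no genericity or Diophantine condition on those states. This is essential, because the bound must hold even when the states are chosen to defeat alignment.

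Several ingredients are borrowed. The local estimate is the counting argument of \cite{DJ,Kaufman}. Studying projections through entropy at individual scales is due to Hochman and Shmerkin \cite{HS}, and our alternative between determined digits and saturated digits resembles Hochman's inverse theorem \cite{Hochman}. The list of magnitudes is a random generating set of an abelian expander, as in Alon and Roichman \cite{AR}. The inner bound starts from the polynomial constellations of \cite{Motahari}, in a form used by Tao \cite{Tao}.

\subsection{Notation}
Logarithms are to base $2$, $\lfloor x\rfloor$ is the usual floor, and $x^+=\max(x,0)$. The letter $c$ denotes a positive absolute constant that may change between occurrences. We write $H$ for entropy and $h$ for differential entropy. For discrete $V,W$, the information density is the random variable $\imath(V|W)=-\log p(V|W)$. It is nonnegative, obeys the chain rule, and has mean $H(V|W)$.

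For real random variables we write $S\preceq S'$ if $\E(S-S')^+\le c$. Then
\begin{align}
\imath(V|W,W')&\preceq \imath(V|W),\label{eq:P1}\\
\imath(V|W)&\preceq \log v\quad\text{if $V$ takes at most $v$ values given $W$.}\label{eq:P2}
\end{align}
Indeed, in each case the difference $S$ of the two sides satisfies $\E 2^S\le1$. Therefore $\mathbb P(S>x)\le2^{-x}$ and $\E S^+<2$.

\section{The 2 User MISO BC with Limited Channel Uncertainty}
\subsection{Channel Model}\label{sec:model}
All signals are real. At time $t$ the users receive
\begin{align}
Y_1(t)&=X_2(t)+C(t)X_1(t)+Z_1(t),\\
Y_2(t)&=X_2(t)+G(t)X_1(t)+Z_2(t).
\end{align}
The noises are $\mathcal N(0,1)$, $C(t)$ is uniform on $[-1,-\frac12]$, and $G(t)$ has a law $\nu$ on $[0,1]$. All these variables are independent, across time as well. The receivers know both coefficients. The transmitter knows the $C(t)$ and the law $\nu$, but not the $G(t)$. There is no feedback. Each antenna satisfies $\frac1n\sum_{t=1}^nX_i(t)^2\le P$.

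This is the ``PN'' setting of \cite{DJ}. Since $|G(t)-C(t)|\ge\frac12$, perfect CSIT would give $2$ DoF.

\subsection{Messages, Rates, Capacity, DoF}
User $i$ wants an independent uniform message $W_i$ of rate $R_i$. Achievability means that the average error probability vanishes as $n\to\infty$. We let the law $\nu=\nu_P$ depend on $P$, write $C_\Sigma(P)$ for the sum capacity, and define
\[
\underline{\mathcal D}_\Sigma=\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P},\qquad
\overline{\mathcal D}_\Sigma=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.
\]
Both lie in $[1,2]$. The amount of uncertainty is measured by the entropy $H(\nu_P)$, which is at most the logarithm of the number of states.

\subsection{Sparse Channel Uncertainty}\label{sec:sparse}
The sparse law $\nu_{k,M}$ has two integer parameters: the number $k$ of signal bits above the noise floor, and an accuracy parameter $M\ge3$. We always take $k\ge k_0(M)$, a sufficiently large constant. Put
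\[
L=M^4,\qquad b=M^5,\qquad Q=2^b .
\]
Signals will be written in base $Q$. Let $N$ be the least multiple of $M$ with $Nb\ge k$, and let $w=N/M$. Fix a set of \emph{offsets} $\mathcal J\subset\{w,\dots,N-1\}$ of size $K=\lceil4M^8\log(16N)\rceil$ such that
\begin{equation}\label{eq:bias}
\Bigg|\frac1K\sum_{j\in\mathcal J}z^j-\frac1{N-w}\sum_{j=w}^{N-1}z^j\Bigg|\le M^{-4}\qquad\text{for all complex $z$ with }z^{2N}=1 .
\end{equation}
Appendix \ref{app:offsets} shows that such a set exists. Then $\nu_{k,M}$ is the law of
\begin{equation}\label{eq:sparse}
G=\sum_{i=1}^{L}\tau_iQ^{-J_i},
\end{equation}
where the $J_i$ are uniform on $\mathcal J$, the $\tau_i$ are uniform on $\mathcal T=\{0,Q^{-2},2Q^{-2},\dots,1-Q^{-2}\}$, and all are independent. We have $0\le G\le M^42^{-k/M}\le1$. There are at most $(KQ^2)^L$ states, so
\begin{equation}\label{eq:support}
\log|\mathrm{supp}\,\nu_{k,M}|\le M^4\log\log k+cM^9 .
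\end{equation}

\subsection{Network Extension}\label{sec:network}
A one hop network has $n_T$ transmit antennas, each of power $P$, and $n_R$ receive antennas, grouped into receivers in any way. Each of finitely many independent messages is available at some set of transmit antennas and is wanted by some set of receivers. Receive antenna $r$ observes
\begin{equation}
Y_r(t)=\sum_{i=1}^{n_T}\big(\hat G_{ri}(t)+\sigma_{ri}G_{ri}(t)\big)X_i(t)+Z_r(t),
\end{equation}
with independent $\mathcal N(0,1)$ noise. The matrices $\hat G(t)$ are constant or i.i.d.\ over time, and everyone knows them. The errors $G_{ri}(t)$ are i.i.d.\ with a law $\nu$ on $[-1,1]$, are independent of the messages, the noise and $\hat G$, and are known only to the receivers. There is no feedback.

The law of $\hat G$ and the constants $\sigma_{ri}\ge0$ may depend on $P$, provided that $\sigma=\max(1,\max_{r,i}\sigma_{ri})$ is at most a fixed power of $P$. This covers unequal link strengths, missing links, and perfect or partial CSIT. We set $k=\lceil\log(\sigma\sqrt P)\rceil=\Theta(\log P)$.

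Two capacity regions are \emph{within $\Delta$ bits} if replacing each rate $R$ by $(R-\Delta)^+$ maps each region into the other.

\section{Results}
\begin{theorem}\label{thm:main}
For the MISO BC of Section \ref{sec:model} the following hold.
\begin{enumerate}
\item[(a)] Let $0\le\gamma<1$. Every family of laws with $H(\nu_P)\le(\gamma+o(1))\log\log\log P$ has
\[\underline{\mathcal D}_\Sigma\ge\frac{3-\gamma}{2}.\]
\item[(b)] For every $\gamma\ge1$ there is a family of laws with at most $(\log\log P)^\gamma$ states, for large $P$, and
\[\overline{\mathcal D}_\Sigma\le1+c\gamma^{-1/4}.\]
If $u(P)/\log\log\log P\to\infty$, there is a family with at most $2^{u(P)}$ states, for large $P$, and $\overline{\mathcal D}_\Sigma=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:network}
Fix a network as in Section \ref{sec:network} and a law $\nu'$ on $[-1,1]$ with bounded density.
\begin{enumerate}
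\item[(a)] For each $M\ge3$ and all large $P$, the capacity regions under $\nu_{k,M}$ and $\nu'$ are within $c\,n_Tn_Rk/M$ bits.
\item[(b)] There is a single law $\nu_*$ on $[0,1]$, independent of $P$ and of the network, for which the capacity regions under $\nu_*$ and $\nu'$ are within $o(\log P)$ bits, although $H(\lfloor\sqrt P\,G\rfloor)\le(\log\log P)^{1+o(1)}$ for $G\sim\nu_*$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main}(b) and \ref{thm:network} come from one inequality.

\begin{theorem}\label{thm:image}
Let $(A,B)$ be any finitely supported pair of real random variables with $0\le A<2^k$, and let $G\sim\nu_{k,M}$ be independent of it. For every $g\in[-2,2]$,
\begin{equation}\label{eq:image}
H\big(\lfloor B+GA\rfloor\,\big|\,G\big)\ \ge\ H\big(\lfloor B+gA\rfloor\big)-\frac{ck}{M}.
\end{equation}
\end{theorem}

\subsubsection*{Between the Two Conjectures}
For each fixed $\epsilon\in(0,\frac12)$, the least entropy that can hold the DoF to $1+\epsilon$ is $\Theta(\log\log\log P)$. The finite state value $\frac32$ of \cite{GJW} remains achievable as long as the entropy is $o(\log\log\log P)$. The value $1$ of \cite{DJ} is reached by suitable laws as soon as the entropy may grow faster than $\log\log\log P$.

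\subsubsection*{Interference, $X$ and MIMO Networks}
If $M$ grows slowly with $P$, Theorem \ref{thm:network}(a) gives equality of GDoF regions. Every GDoF result for one hop networks with i.i.d.\ bounded density errors therefore holds for sparse errors too. This includes the bound $1+\alpha_2+\dots+\alpha_K$ of \cite{DJ} for the $K$ user MISO BC, and the collapse for interference and $X$ networks. The equality also applies to networks whose GDoF region is not yet known.

\subsubsection*{Limited Rate Feedback}
With the quantizer of \cite{DJ}, moving from $1$ to $2$ DoF takes $\frac12\log P$ bits of feedback per symbol. Under the laws of Theorem \ref{thm:main}(b), $u(P)$ bits describe the channel exactly and produce the same gain.

\section{Aligned Image Sets under Sparse Uncertainty}
This section explains the idea informally. Nothing in the later proofs depends on it.

\subsection{Toy Setting: Digits without Carries}
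View $A$ and $Y=B+gA$ as strings of digits, most significant first, and ignore carries. Call position $s$ of $A$ \emph{hidden} if its digit cannot be found from $Y$ and the earlier digits of $A$. Call position $\ell$ of $Y$ \emph{empty} if its digit is predictable from the earlier digits of $Y$. Alignment helps the transmitter only when many hidden positions precede many empty ones. Otherwise $Y$ determines the input down to some level and is full below it, and no other channel value can show more entropy.

Now change $g$ to $g'=g+\tau Q^{-j}$. This adds to $Y$ a copy of $A$ shifted by $j$ places. Wherever $s$ is hidden and $s+j$ is empty, the hidden digit becomes visible. The channel $g'$ then carries a \emph{mark at lag $j$}: digit $s+j$ of its output depends on digit $s$ of $A$, given the earlier digits of both.

\subsection{Sketch of Proof}
An output digit holds a limited amount of information, so a given channel value can be heavily marked at only a few lags. Add one more independent term to the sum \eqref{eq:sparse}. The $L+1$ terms are exchangeable, so the resulting channel value does not tell which of them came last. Hence the last offset is rarely a marked lag. It follows that, at the original channel $G$, a typical offset $j\in\mathcal J$ moves few hidden positions onto empty ones.

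By \eqref{eq:bias}, averaging over $\mathcal J$ is nearly the same as averaging over all offsets. So few hidden positions precede empty ones at all, and alignment fails. The three logarithms arise as follows. There are about $\log P$ positions, so about $\log\log P$ offsets suffice, and naming an offset takes $\log\log\log P$ bits.

\section{Proof of Theorem \ref{thm:image}}\label{sec:image}
We use the aligned images argument in the following form.

\begin{lemma}\label{lem:count}
Let $x$ have a finitely supported law $p$, let $\tau$ be independent of $x$, and let $F(x,\tau)$ be an image of $x$. Put $\kappa(x,x')=\mathbb P_\tau\big(F(x,\tau)=F(x',\tau)\big)$. Then
\begin{equation}\label{eq:count1}
H(F|\tau)\ge-\E\log\sum_{x'}p(x')\kappa(x,x').
\end{equation}
If $r$ is a positive function with $\sum_xp(x)\kappa(x,x')/r(x)\le\Theta$ for every $x'$, then
\begin{equation}\label{eq:count2}
H(F|\tau)\ge-\E\log r(x)-\log\Theta .
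\end{equation}
\end{lemma}
{\it Proof.} Given $x$, the mean over $\tau$ of the conditional probability of its image is $\sum_{x'}p(x')\kappa(x,x')$. Jensen's inequality over $\tau$ gives \eqref{eq:count1}. The ratio of this sum to $r(x)$ has mean at most $\Theta$, and Jensen's inequality over $x$ gives \eqref{eq:count2}.\hfill$\Box$

\medskip
Divide $A$ and $B$ by $Q^N$, so that $0\le A<1$. Write $Y_g=B+gA$ and $[v]_\ell=\lfloor Q^\ell v\rfloor$. Since $Nb\le2k$, it suffices to show that
\begin{equation}\label{eq:goal}
H([Y_g]_N)\le H([Y_G]_N|G)+cNb/M .
\end{equation}

\begin{enumerate}
\item {\bf Aligned Images for Two Digits}\\
Let $x=(a,y)\in[0,1)^2$ be finitely supported, and let $\tau$ be independent and uniform on $\mathcal T$. We claim that
\begin{equation}\label{eq:local}
H([y+\tau a]_2|\tau)\ge H([y]_2)+\E\min\big\{b-\imath([y]_2|[y]_1),\ \imath([a]_1|[y]_2)\big\}-c\log b .
\end{equation}
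Take two points and let $d=\max(|a-a'|,|y-y'|,Q^{-2})$. Their images agree only if $|y-y'+\tau(a-a')|<Q^{-2}$. When $d>2Q^{-2}$, this forces $|a-a'|\ge d/2$ and confines $\tau$ to an interval of length $2Q^{-2}/|a-a'|$. In all cases, therefore,
\[\kappa(x,x')\le6Q^{-2}/d .\]
Let $p_1(x)$ be the probability of the value of $[y]_1$, let $p_2(x)$ be that of the value of $([y]_2,[a]_1)$, and put $r=p_1/Q+p_2$. Fix $x'$ and split $\sum_xp(x)\kappa(x,x')/r(x)$ into two parts.

Group the points with $|a-a'|\ge1/Q$ by $i=[y]_1-[y']_1$. Here $d\ge(|i|+1)/(3Q)$, so $\kappa/r\le18/((|i|+1)p_1)$. Each group contributes at most $18/(|i|+1)$, and $|i|<Q$.

Group the other points by $i=[y]_2-[y']_2$ and by $[a]_1$, which takes at most three values. Here $d\ge(|i|+1)/(3Q^2)$, so $\kappa/r\le18/((|i|+1)p_2)$. Each group again contributes at most $18/(|i|+1)$, and $|i|<Q^2$.

Thus \eqref{eq:count2} applies with $\Theta=cb$. Since $-\log r\ge\min\{b+\imath([y]_1),\,\imath([y]_2,[a]_1)\}-1$, the chain rule gives \eqref{eq:local}.

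\item {\bf The Budget for Dependence between Digits}\\
For any real $g$ and integers $s,\ell\ge0$, define $\Phi_g(s,\ell)=H([A]_s,[Y_g]_\ell)$ and
\begin{align}
D_g(s,\ell)&=I\big([A]_{s+2};[Y_g]_{\ell+2}\,\big|\,[A]_s,[Y_g]_\ell\big)\nonumber\\
&=\Phi_g(s,\ell+2)+\Phi_g(s+2,\ell)-\Phi_g(s,\ell)-\Phi_g(s+2,\ell+2).\label{eq:D}
\end{align}
Fix $\ell$ and sum $D_g(s,\ell)$ over the $s$ of one parity. By the chain rule the result is at most $H([Y_g]_{\ell+2}|[Y_g]_\ell)\le2b$. Hence the mark at lag $j$, defined as $\bar D_g(j)=\sum_{s=0}^{N-1-j}D_g(s,s+j)$, satisfies
\begin{equation}\label{eq:budget}
0\le\bar D_g(j)\le2Nb,\qquad\sum_{j=0}^{N-1}\bar D_g(j)\le4Nb .
\end{equation}

\item {\bf Alignment Marks Nearby Channels}\\
Define
\[
\Gamma_g(s,\ell)=\E\min\Big\{b-\imath\big([Y_g]_{\ell+2}\big|[A]_s,[Y_g]_{\ell+1}\big),\ \imath\big([A]_{s+1}\big|[A]_s,[Y_g]_{\ell+2}\big)\Big\}.
\]
Let $\ell=s+j$ with $j\ge0$, and let $g'=g+\tau Q^{-j}$ with $\tau$ uniform on $\mathcal T$. We claim that
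\begin{equation}\label{eq:mark}
\E_\tau D_{g'}(s,\ell)\ge\Gamma_g(s,\ell)-c\log b .
\end{equation}
Put $V=([A]_s,[Y_g]_\ell)$, $a=Q^sA-[A]_s$ and $y=Q^\ell Y_g-[Y_g]_\ell$. Then
\[Q^\ell Y_{g'}=[Y_g]_\ell+\tau[A]_s+(y+\tau a).\]
Because $Q^2\tau$ is an integer, $[Y_{g'}]_{\ell+2}$ is a known translate of $[y+\tau a]_2$ once $V$ and $\tau$ are given. Apply \eqref{eq:local} conditionally on $V$, and add $H(V)$ to both sides:
\begin{equation}\label{eq:gain}
\E_\tau H(V,[Y_{g'}]_{\ell+2})\ge\Phi_g(s,\ell+2)+\Gamma_g(s,\ell)-c\log b .
\end{equation}
Now fix $\tau$. If $\ell'-s'\le j$, then $[A]_{s'}$ confines $Q^{\ell'}(Y_{g'}-Y_g)$ to an interval of length at most $1$. Given $[A]_{s'}$, each of $[Y_g]_{\ell'}$ and $[Y_{g'}]_{\ell'}$ therefore leaves at most three values for the other. So $\Phi_g$ and $\Phi_{g'}$ differ by at most $\log3$ at each of $(s,\ell)$, $(s+2,\ell)$ and $(s+2,\ell+2)$. For the same reason $H(V,[Y_{g'}]_{\ell+2})\le\Phi_{g'}(s,\ell+2)+\log3$. Substituting these facts and \eqref{eq:gain} into \eqref{eq:D} gives $\E_\tau D_{g'}\ge D_g+\Gamma_g-c\log b$. As $D_g\ge0$, this proves \eqref{eq:mark}.

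\item {\bf Adding One More Term}\\
Let $G'=G+\tau_{L+1}Q^{-J_{L+1}}$, where $(\tau_{L+1},J_{L+1})$ is a further independent pair. Since $G'$ is a symmetric function of $L+1$ i.i.d.\ pairs,
\[
\E\bar D_{G'}(J_{L+1})=\frac1{L+1}\,\E\sum_{i=1}^{L+1}\bar D_{G'}(J_i)\le\frac{4Nb}{L+1}+2Nb\,\frac LK .
\]
Here we applied the second bound of \eqref{eq:budget} to the offsets that occur once, and the first bound to the others. A given $J_i$ is repeated with probability at most $L/K$. Each of $1/L$, $L/K$ and $(\log b)/b$ is at most $cM^{-4}$. Summing \eqref{eq:mark} over $s$ with $g=G$ and $j=J_{L+1}$ now gives
\begin{equation}\label{eq:small}
\E\,\frac1K\sum_{j\in\mathcal J}\ \sum_{s=0}^{N-1-j}\Gamma_G(s,s+j)\le cNb\,M^{-4}.
\end{equation}

\item {\bf From Few Offsets to All Offsets}\\
Write $Y=Y_G$. From now on, information densities are computed for the given value of $G$, and expectations include the average over $G$. For $q\in\{3,\dots,M\}$ define
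\begin{align*}
m_q(s)&=\min\Big\{1,\ \tfrac1b\,\imath\big([A]_{s+1}\big|[A]_s,[Y]_{qw}\big)\Big\},&&0\le s<(q-2)w,\\
u_q(\ell)&=\Big(1-\tfrac1b\,\imath\big([Y]_{\ell+2}\big|[Y]_{\ell+1}\big)\Big)^+,&&(q-1)w<\ell+2\le qw,
\end{align*}
and let both vanish elsewhere. These random functions take values in $[0,1]$. They measure hidden digits of $A$ and empty digits of $Y$, respectively. For $s$ and $\ell$ in the displayed ranges, $w\le\ell-s<N$, and \eqref{eq:P1}, \eqref{eq:P2} give
\[
b\,u_q(\ell)\preceq b-\imath\big([Y]_{\ell+2}\big|[A]_s,[Y]_{\ell+1}\big),\qquad
b\,m_q(s)\preceq\imath\big([A]_{s+1}\big|[A]_s,[Y]_{\ell+2}\big).
\]
The minimum of two numbers in $[0,1]$ is at least their product. Hence
\[\E\,\Gamma_G(s,\ell)\ge b\,\E[m_q(s)u_q(\ell)]-c .\]
This also holds for all other pairs $(s,\ell)$, because \eqref{eq:P2} gives $\Gamma_g\ge-c$. With $\rho_q(j)=\sum_sm_q(s)u_q(s+j)$, inequality \eqref{eq:small} therefore implies
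\begin{equation}\label{eq:rho}
\E\,\frac1K\sum_{j\in\mathcal J}\rho_q(j)\le cNM^{-4}.
\end{equation}
Regard $m_q$ and $u_q$ as functions on $\mathbb Z/2N\mathbb Z$. This does not change $\rho_q(j)$ for $0\le j<N$. Expand $\rho_q(j)=\sum_{z^{2N}=1}\hat\rho(z)z^j$. By Parseval's identity and the Cauchy--Schwarz inequality, $\sum_z|\hat\rho(z)|\le\|m_q\|_2\|u_q\|_2\le N$. So \eqref{eq:bias} gives, for every outcome,
\[
\frac1K\sum_{j\in\mathcal J}\rho_q(j)\ge\frac1{N-w}\sum_{j=w}^{N-1}\rho_q(j)-NM^{-4}\ge\frac1N\sum_sm_q(s)\sum_\ell u_q(\ell)-NM^{-4}.
\]
Put $\bar m_q=\frac1N\sum_sm_q(s)$ and $\bar u_q=\frac1w\sum_\ell u_q(\ell)$. Together with \eqref{eq:rho}, this yields
\begin{equation}\label{eq:dich}
\E[\bar m_q\bar u_q]\le cM^{-3}.
\end{equation}

\item {\bf Comparison with an Arbitrary Channel Value}\\
Set $\bar m_2=0$. Fix $q\in\{2,\dots,M\}$ and let $t=(q-2)w$. Since $|g-G|\le3$, the pair $([A]_t,[Y]_{qw})$ leaves at most five values for $[Y_g]_t$, and so at most $5Q^{N-t}$ values for $[Y_g]_N$. By \eqref{eq:P2} and the chain rule,
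\[
\imath([Y_g]_N)\preceq\imath([Y]_{qw})+\sum_{s=0}^{t-1}\imath\big([A]_{s+1}\big|[A]_s,[Y]_{qw}\big)+(N-t)b .
\]
Each term of the sum is $\preceq b\,m_q(s)$, again by \eqref{eq:P2}. In the other direction, the definition of $u_{q'}$ gives
\[
\imath([Y]_N)\ge\imath([Y]_{qw})+wb\sum_{q'=q+1}^M(1-\bar u_{q'}).
\]
Subtracting, we obtain random variables $\eta_q\ge0$ with $\E\eta_q\le cN$ such that
\begin{equation}\label{eq:compare}
\imath([Y_g]_N)-\imath([Y]_N)\le2wb+Nb\,\bar m_q+wb\sum_{q'=q+1}^M\bar u_{q'}+\eta_q .
\end{equation}

\item {\bf Choosing the Level}\\
For each outcome, let $q^*$ be the largest $q\ge3$ with $\bar u_q>1/M$, or $q^*=2$ if there is none. Then
\[
\bar m_{q^*}\le M\sum_{q=3}^M\bar m_q\bar u_q,\qquad\sum_{q'>q^*}\bar u_{q'}\le1,\qquad\eta_{q^*}\le\sum_{q=2}^M\eta_q .
\]
Use \eqref{eq:compare} with $q=q^*$, take expectations and apply \eqref{eq:dich}. The result is
\[H([Y_g]_N)-H([Y_G]_N|G)\le3wb+cNb/M+cNM\le cNb/M,\]
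which is \eqref{eq:goal}.\hfill$\Box$
\end{enumerate}

\section{Proof of Theorems \ref{thm:main}(b) and \ref{thm:network}}
\begin{enumerate}
\item {\bf Revealing Laws}\\
Call a law $\nu$ on $[-1,1]$ \emph{$(k,\Delta)$-revealing} if, for an independent $G\sim\nu$,
\[H(\lfloor B+GA\rfloor|G)\ge H(\lfloor B+gA\rfloor)-\Delta\]
for all $|g|\le1$ and all finitely supported $(A,B)$ with $0\le A<2^k$. By Theorem \ref{thm:image}, $\nu_{k,M}$ is $(k,ck/M)$-revealing.

A law with density at most $f_{\max}$ is $(k,\log(cf_{\max}k))$-revealing. This is the argument of \cite{DJ}. Suppose that the images of two points differ by $i$ at $g$ and agree at $G$. Then $2|A-A'|\ge|i|-2$, so $|i|\le2^{k+1}+2$. If $|i|\ge3$, then $G$ also lies in a fixed interval of length at most $4/(|i|-2)$. Thus $\kappa\le cf_{\max}/(|i|+1)$. Apply \eqref{eq:count2} with $r(x)$ equal to the probability of the image of $x$ at $g$, and $\Theta=cf_{\max}k$.

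\item {\bf Gaussian Noise and Unbounded Inputs}\\
The following lemma is proved in Appendix \ref{app:noise}.
\begin{lemma}\label{lem:noise}
Let $\nu$ be $(k,\Delta)$-revealing, let $G\sim\nu$, and let $G'$ have any law on $[-1,1]$. Let $(A,B)$ be finitely supported and $Z\sim\mathcal N(0,1)$, with $G,G',(A,B),Z$ independent. Then
\[h(B+G'A+Z|G')\le h(B+GA+Z|G)+\Delta+c+c\,4^{-k}\E A^2 .\]
\end{lemma}

\item {\bf The Two User Outer Bound}\\
Take $k=\lceil\frac12\log P\rceil$ and $\nu_P=\nu_{k,M}$. Let $\mathcal G$ collect all channel variables. Fano's inequality gives
\begin{align*}
n(R_1+R_2)&\le I(W_1;Y_1^n|W_2,\mathcal G)+I(W_2;Y_2^n|\mathcal G)+o(n)\\
&\le n(k+c)+h(Y_1^n|W_2,\mathcal G)-h(Y_2^n|W_2,\mathcal G)+o(n).
\end{align*}
Turn $Y_2^n$ into $Y_1^n$ one symbol at a time. At step $t$, condition on the other $n-1$ symbols, on $W_2$, and on all channel variables except $G(t)$. Under this conditioning, $C(t)$ is a constant and $(X_1(t),X_2(t))$ is finitely supported and independent of $G(t),Z_1(t),Z_2(t)$. The conditional entropy of the other symbols is unaffected by the step. Lemma \ref{lem:noise}, with $G'=C(t)$, shows that the step adds at most $ck/M+c+c\,4^{-k}\E X_1(t)^2$. Summing over $t$ and using the power constraint,
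\[C_\Sigma(P)\le k+ck/M+c .\]
For $\gamma\ge162$ choose $M=\lfloor(\gamma/2)^{1/4}\rfloor$. By \eqref{eq:support}, there are at most $(\log\log P)^\gamma$ states for large $P$. For smaller $\gamma$ the claim follows from $\overline{\mathcal D}_\Sigma\le2$. For the last claim, let $M\to\infty$ so slowly that $k\ge k_0(M)$ and the right side of \eqref{eq:support} is at most $u(P)$. This proves Theorem \ref{thm:main}(b).

\item {\bf Exchanging Laws in a Network}\\
Suppose that $\nu$ and $\nu'$ are both $(k,\Delta)$-revealing. Fix a code of length $n$, a message $W$, and a receiver that wants it, with outputs $\mathbf Y$. Then
\[I(W;\mathbf Y|\mathcal G)=h(\mathbf Y|\mathcal G)-h(\mathbf Y|W,\mathcal G).\]
Change the laws of the $G_{ri}(t)$ from $\nu$ to $\nu'$ one at a time. A single change affects only the symbol $Y_r(t)$. Condition on the other symbols of $\mathbf Y$ and the other channel variables, and also on $W$ for the second term. Then $Y_r(t)=B+G_{ri}(t)A+Z_r(t)$, where $A=\sigma_{ri}X_i(t)$ and $(A,B)$ is finitely supported and independent of $(G_{ri}(t),Z_r(t))$.

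Lemma \ref{lem:noise} applies in both directions. Each of the two entropies therefore moves by at most $\Delta+c+c\,\E X_i(t)^2/P$. After all changes, the mutual information has moved by at most $2n\,n_Tn_R(\Delta+c)$.

\item {\bf From Mutual Information to Capacity}\\
Take a long reliable code under $\nu$, in which $W$ has rate $R$. By Fano's inequality and Step 4, the same encoders used under $\nu'$ satisfy
\[\tfrac1nI(W;\mathbf Y|\mathcal G)\ge R-2n_Tn_R(\Delta+c)-o(1)\]
for every message and every receiver that wants it. Regard one block as one use of a memoryless channel whose inputs are the messages. Give each message an independent random outer code with uniform i.i.d.\ symbols, and decode each wanted message separately. By the usual random coding argument, all rates below these mutual informations are achievable together.

The argument is symmetric in $\nu$ and $\nu'$, so the capacity regions are within $2n_Tn_R(\Delta+c)$ bits. With Step 1 this proves Theorem \ref{thm:network}(a). Appendix \ref{app:fixed} constructs a law $\nu_*$ that is $(k,o(k))$-revealing and has the stated entropy, which proves part (b).\hfill$\Box$
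\end{enumerate}

\section{Proof of Theorem \ref{thm:main}(a)}
In this section $k=\frac12\log P$, and asymptotic notation refers to $P\to\infty$. Fix $\epsilon\in(0,1-\gamma)$. Let $J=\lfloor(\log k)^{1-\epsilon}\rfloor$, and let $\mathcal S$ be the set of states of probability at least $1/J$. Then $|\mathcal S|\le J$, and Markov's inequality for $\imath(G)$ gives
\begin{equation}\label{eq:likely}
\nu_P(\mathcal S)\ge1-\frac{H(\nu_P)}{\log J}\ge1-\frac\gamma{1-\epsilon}-o(1).
\end{equation}
For $v\in\mathbb R^2$ write $\pi_gv=v_2+gv_1$ and $\|v\|=|v_1|+|v_2|$. Note that $|\pi_gv|\le\|v\|$ when $|g|\le1$.

\begin{enumerate}
\item {\bf A Constellation that Aligns Exactly}\\
Let $\mathcal W_d$ be the set of values taken, at the states of $\mathcal S$, by polynomials in $|\mathcal S|$ variables of total degree at most $d$ with coefficients in $\{0,\dots,2^d-1\}$. For $d\ge1$,
\[\mathcal W_d+g\mathcal W_d\subset\mathcal W_{d+1}\quad(g\in\mathcal S),\qquad1\le\log|\mathcal W_d|\le(d+1)^{J+1}.\]
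For $d_0=\lceil(\log k)^{1-\epsilon/2}\rceil$ this gives $\log\log|\mathcal W_{d_0+1}|=o(d_0)$. Hence some $d\le d_0$ has $\log|\mathcal W_{d+1}|\le(1+o(1))\log|\mathcal W_d|$. Put $\mathcal V=\mathcal W_d\times\mathcal W_d$, $\Lambda=|\mathcal V|\ge4$ and $\lambda=\log\Lambda$. Then
\begin{equation}\label{eq:exact}
\lambda=k^{o(1)},\qquad\log|\pi_g\mathcal V|\le(1+o(1))\lambda/2\quad\text{uniformly in }g\in\mathcal S.
\end{equation}
Let $m=\lfloor k/\lambda\rfloor$, so that $m\to\infty$ and $\Lambda^m\le2^k\le\Lambda^{m+1}$.

\item {\bf Clusters}\\
The points of $\mathcal V$ may be much too close to resolve at power $P$. We will therefore transmit magnified pieces of $\mathcal V$ from all scales together.

Let $F$ be $\mathcal V$ or $\pi_g\mathcal V$. For $i\in\mathbb Z$, join two points of $F$ if their distance is at most $\Lambda^{-i}$, and call the connected components \emph{$i$-clusters}. Write $\mathrm{cl}_i(v)$ for the $i$-cluster of $v$. The partitions get finer as $i$ grows, and $\mathrm{cl}_i(v)$ determines $\mathrm{cl}_i(\pi_gv)$. The largest diameter $\delta_i(F)$ of an $i$-cluster satisfies
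\begin{equation}\label{eq:diam}
\Lambda^{i-1}\delta_i(F)\le1,\qquad\sum_{i\in\mathbb Z}\big(\Lambda^{i-1}\delta_i(F)\big)^2\le2\Lambda^2 .
\end{equation}
The first bound holds because $|F|\le\Lambda$. For the second, $\delta_i(F)$ is one of at most $\Lambda^2$ distances, and each distance contributes part of a geometric series whose terms are at most $1$.

\item {\bf The Transmitted Signal}\\
Choose $i_0$ so that $\mathcal V$ is a single $i$-cluster for $i\le-i_0$ and all its $i$-clusters are points for $i\ge i_0$. Below, $i$ ranges over $\{-i_0-m,\dots,i_0\}$. Let the $V_i$ be uniform on $\mathcal V$ and the $\xi_i$ be $\mathcal N(0,1)$, all independent. Put $O_i=\mathrm{cl}_i(V_i)$, fix a point $v(O)$ in each cluster $O$, and set
\[T_i=\Lambda^{i-1}\big(V_i-v(O_i)\big),\qquad X'=\frac{2^k}{4\Lambda}\sum_i\xi_iT_i .\]
By \eqref{eq:diam}, $X'$ has total power at most $P/8$. The transmitter sends
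\[(X_1,X_2)=X'+X''\,(1,-C),\]
where $X''\sim\mathcal N(0,P/8)$ is independent. The second term vanishes at user 1. Use $\Omega=(O_i,\xi_i)_i$ as a time sharing variable known to all. Random coding, with interference treated as noise, achieves
\[R_1=I(X';Y_1|\Omega,C),\qquad R_2=I(X'';Y_2|\Omega,C,G).\]

\item {\bf The Rate of User 2}\\
Since $|G-C|\ge\frac12$,
\[R_2\ge k-c-h(\pi_GX'+Z_2|\Omega,G).\]
For every state the last entropy is at most $k+c$. For $g\in\mathcal S$, put $O_i^g=\mathrm{cl}_{i+m}(\pi_gV_i)$, and let $V$ be uniform on $\mathcal V$. Telescoping and \eqref{eq:exact} give
\begin{align*}
\sum_iH(O_i^g|O_i)&\le\sum_i\big[H(\mathrm{cl}_{i+m}(\pi_gV))-H(\mathrm{cl}_i(\pi_gV))\big]\\
&\le m\log|\pi_g\mathcal V|\le(1+o(1))k/2 .
\end{align*}
Given $\Omega$ and all $O_i^g$, estimate $\pi_gX'$ by replacing each $\pi_gV_i$ with a fixed point of $O_i^g$. By \eqref{eq:diam}, the mean squared error is at most $4^k(4\Lambda)^{-2}\Lambda^{-2m}\cdot2\Lambda^2\le\Lambda^2$. Hence $h(\pi_gX'+Z_2|\Omega)\le(1+o(1))k/2+\lambda+c$, and
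\begin{equation}\label{eq:R2}
R_2\ge\nu_P(\mathcal S)\,k/2-o(k).
\end{equation}

\item {\bf The Probability of Alignment at User 1}\\
Fix the $O_i$, and take two sequences $(V_i)$, $(V_i')$ in these clusters. Let $t$ be the largest integer in $\{0,\dots,m\}$ with $\mathrm{cl}_{i+t}(V_i)=\mathrm{cl}_{i+t}(V_i')$ for all $i$. We claim that the probability $\kappa$, over $C$ and the $\xi_i$, that the two sequences give the same $\lfloor\pi_CX'\rfloor$ satisfies
\begin{equation}\label{eq:kappa}
\kappa\le c\,k\,\Lambda^{t+3}\,2^{-k}.
\end{equation}
This is trivial for $t=m$. For $t<m$, some $i$ has $\|V_i-V_i'\|>\Lambda^{-i-t-1}$, so $v=T_i-T_i'$ has $\|v\|>\Lambda^{-t-2}$. Given $C$ and the other Gaussian weights, agreement has probability at most $\min\{1,\,c\Lambda2^{-k}/|\pi_Cv|\}$.

Next, $\mathbb P(|\pi_Cv|\le x)\le16x/\|v\|$ for all $x>0$. If $|v_1|\ge\|v\|/4$, this follows from the density of $C$. Otherwise $|\pi_Cv|\ge\|v\|/2$ always. Integrating the conditional bound against this distribution gives \eqref{eq:kappa}, where the factor $k$ bounds the logarithm produced by the integral.

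\item {\bf The Rate of User 1}\\
Given $(V_i)$, a conditionally independent sequence in the same clusters agrees with it at level $t$ with probability $2^{-S_t}$, where
\[S_t=\sum_i\imath\big(\mathrm{cl}_{i+t}(V_i)\,\big|\,O_i\big).\]
By \eqref{eq:round} in Appendix \ref{app:noise}, $R_1\ge H(\lfloor\pi_CX'\rfloor|\Omega,C)-c$. Apply \eqref{eq:count1} conditionally on the $O_i$, and use \eqref{eq:kappa}:
\begin{equation}\label{eq:R1}
R_1\ge k-3\lambda-\log\big(ck(m+1)\big)-\E\max_{0\le t\le m}(t\lambda-S_t).
\end{equation}
The terms of $S_t$ are independent and lie in $[0,\lambda]$, and their means telescope to $\E S_t=t\lambda$. From $\exp(-x)\le1-x+x^2/2$ for $x\ge0$, we get
\[\E\exp\big(\theta(t\lambda-S_t)\big)\le\exp(\theta^2\lambda^2m/2)\qquad(\theta>0).\]
Summing over $t$, applying Jensen's inequality and optimizing $\theta$ bounds the expected maximum in \eqref{eq:R1} by $\lambda\sqrt{2m\ln(m+1)}=o(k)$. Thus $R_1\ge k-o(k)$.

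Together with \eqref{eq:likely} and \eqref{eq:R2}, this gives $\underline{\mathcal D}_\Sigma\ge1+\frac12\big(1-\frac\gamma{1-\epsilon}\big)$. Letting $\epsilon\to0$ finishes the proof.\hfill$\Box$
\end{enumerate}

\section{Discussion}
The collapse of DoF does not require ignorance of most digits of the channel. A few weak terms whose magnitudes are unknown have the same effect on GDoF as a continuous error. The alignment schemes of finite state models can tolerate an arbitrary set of almost $\log\log P$ states, and no scheme can tolerate every set whose size is a large power of $\log\log P$.

Three questions remain. First, we have found the order of the threshold but not its constant. We do not know whether every $\gamma>1$ already permits a complete collapse. Second, the states in the outer bound are structured. The number of independently drawn states needed for a collapse is open, although Theorem \ref{thm:main}(a) bounds it from below. Third, our outer bounds assume that the error is drawn afresh for each symbol. If it stays fixed over a block, the digits of Section \ref{sec:image} become vectors, which can be full in some directions and empty in others, and our argument does not apply. Finally, the constants in \eqref{eq:support} are large, so the results describe the DoF limit and do not give useful numbers at practical powers.

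\appendix
\section{Existence of the Offsets}\label{app:offsets}
Draw $K$ independent uniform elements of $\{w,\dots,N-1\}$. Apply Hoeffding's inequality to the real and imaginary parts in \eqref{eq:bias}, for each of the $2N$ values of $z$. The probability that \eqref{eq:bias} fails is at most $8N\exp(-K/(4M^8))<\frac12$. The probability of a repeated element is at most $K^2/(N-w)$, which is below $\frac12$ for $k\ge k_0(M)$. So some draw gives a set of size $K$ that satisfies \eqref{eq:bias}.

\section{Proof of Lemma \ref{lem:noise}}\label{app:noise}
Every integer valued $U$ satisfies $H(U)\le c+\E U^2$, by comparison with the law proportional to $2^{-u^2}$. For finitely supported $V$ independent of $Z$, we have
\[h(V+Z)-h(Z)=H(\lfloor V\rfloor)-H(\lfloor V\rfloor\,|\,V+Z)+I(V;V+Z\,|\,\lfloor V\rfloor).\]
The conditional entropy is at most $H(\lfloor V+Z\rfloor-\lfloor V\rfloor)\le c$. The last term is at most $\frac12$, because $V$ has conditional variance at most $1$. Hence
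\begin{equation}\label{eq:round}
\big|h(V+Z)-H(\lfloor V\rfloor)\big|\le c .
\end{equation}
Write $A=2^kU+A_0$, with $U$ an integer and $0\le A_0<2^k$. Then $H(U)\le c+c\,4^{-k}\E A^2$. Adding a known real number changes the entropy of an integer part by at most one bit. Applying the revealing property conditionally on $U$,
\begin{align*}
H(\lfloor B+GA\rfloor|G)&\ge H(\lfloor B+GA_0\rfloor|G,U)-1\\
&\ge H(\lfloor B+G'A_0\rfloor|G',U)-\Delta-1\\
&\ge H(\lfloor B+G'A\rfloor|G')-H(U)-\Delta-2 .
\end{align*}
The lemma follows from \eqref{eq:round}.\hfill$\Box$

\section{A Law That Does Not Depend on $P$}\label{app:fixed}
For $i\ge i_1$, choose integers $M_i\ge3$ that tend to infinity so slowly that $M_i^9\le\log i$ and $2^i\ge k_0(M_i)$. Let $G^{(i)}\sim\nu_{2^i,M_i}$ be independent, and let $\nu_*$ be the law of $G=\sum_{i\ge i_1}G^{(i)}$. Since $0\le G^{(i)}\le M_i^42^{-2^i/M_i}$, the sum lies in $[0,1]$ when $i_1$ is large.

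Given a large $k$, take $i=\lceil\log k\rceil$ and condition on the sum $g_0$ of the other terms. Apply Theorem \ref{thm:image} to $G^{(i)}$, the pair $(A,B+g_0A)$ and the value $g-g_0\in[-2,1]$. This shows that $\nu_*$ is $(k,ck/M_i)$-revealing, and $ck/M_i=o(k)$.

Now let $k=\lceil\frac12\log P\rceil$. For large $k$, the terms with $i>2\log k$ sum to less than $2^{-k}$. The remaining terms therefore leave at most two values for $\lfloor\sqrt P\,G\rfloor$. By \eqref{eq:support},
\[H(\lfloor\sqrt P\,G\rfloor)\le1+\sum_{i_1\le i\le2\log k}\big(M_i^4\log i+cM_i^9\big)=O\big(\log k\,(\log\log k)^2\big),\]
which is $(\log\log P)^{1+o(1)}$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{LSW} A. Lapidoth, S. Shamai and M. Wigger, ``On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information,'' \emph{Proc. Allerton Conference}, 2005.
\bibitem{WSK} H. Weingarten, S. Shamai and G. Kramer, ``On the compound MIMO broadcast channel,'' \emph{Proc. Information Theory and Applications Workshop}, 2007.
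\bibitem{GJW} T. Gou, S. A. Jafar and C. Wang, ``On the degrees of freedom of finite state compound wireless networks,'' arXiv:0909.4177.
\bibitem{MA} M. A. Maddah-Ali, ``On the degrees of freedom of the compound MIMO broadcast channels with finite states,'' arXiv:0909.5006.
\bibitem{Motahari} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541.
\bibitem{DYJ} A. Gholami Davoodi, B. Yuan and S. A. Jafar, ``GDoF of the MISO BC: Bridging the gap between finite precision and perfect CSIT,'' arXiv:1602.02203.
\bibitem{DJK} A. Gholami Davoodi and S. A. Jafar, ``Generalized degrees of freedom of the symmetric $K$ user interference channel under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2017.
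\bibitem{DJS} A. Gholami Davoodi and S. A. Jafar, ``Sum-set inequalities from aligned image sets: Instruments for robust GDoF bounds,'' \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, 1968.
\bibitem{Marstrand} J. M. Marstrand, ``Some fundamental geometrical properties of plane sets of fractional dimensions,'' \emph{Proc. London Math. Soc.}, 1954.
\bibitem{RW} K. Ren and H. Wang, ``Furstenberg sets estimate in the plane,'' arXiv:2308.08819.
\bibitem{Orponen} T. Orponen, ``On the projections of Ahlfors regular sets in the plane,'' preprint, 2024.
\bibitem{FS} J. B. Fiedler and D. M. Stull, ``Universal sets for projections,'' arXiv:2411.16001.
\bibitem{HS} M. Hochman and P. Shmerkin, ``Local entropy averages and projections of fractal measures,'' \emph{Ann. of Math.}, 2012.
\bibitem{Hochman} M. Hochman, ``On self-similar sets with overlaps and inverse theorems for entropy,'' \emph{Ann. of Math.}, 2014.
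\bibitem{AR} N. Alon and Y. Roichman, ``Random Cayley graphs and expanders,'' \emph{Random Structures and Algorithms}, 1994.
\bibitem{Tao} T. Tao, ``Sum-difference exponents for boundedly many slopes, and rational complexity,'' arXiv:2511.15135.
\end{thebibliography}
\end{document}
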